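\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\G}{\mathbb{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Cc}{C_{\mathrm c}^\infty}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{\bf\Large Commutators of Arbitrary Homogeneous Convolution
Operators and Their Applications to Characterizing Parabolic BMO Spaces
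\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 47B47; Secondary 42B20, 42B35, 43A80.\endgraf
{\it Key words and phrases.} commutator, parabolic BMO, Campanato space,
homogeneous distribution, singular Radon transform, homogeneous group.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad We determine all homogeneous convolution
operators for which the boundedness of the commutator forces the symbol
to belong to BMO. On a Euclidean space with isotropic or parabolic
dilations, this happens if and only if the kernel is not supported in a
hyperplane. On a general homogeneous group, it happens if and only if the
support of the kernel generates the Lie algebra. The kernel is a
distribution, and we assume only that the operator is locally bounded from
$L^\infty$ to $L^1$. The result covers commutators of every order, complex
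symbols, Campanato spaces, Bloom weights, and compactness. As an
application, for every such operator other than a multiple of the
identity, the BMO upper bound for commutators implies the matching lower
bound. The proof combines a smoothing property of homogeneous
distributions with Grothendieck's inequality and products of random
translates.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

Coifman, Rochberg, and Weiss \cite{crw} proved that the commutator $[b,T]$
of a classical singular integral $T$ with $b\in\BMO$ is bounded on $L^r$,
$r\in(1,\infty)$, and that the converse holds for the system of Riesz
transforms. The sufficiency of BMO has since become a general principle:
by the Cauchy integral trick, it holds for every linear operator with enough
weighted estimates \cite{crw,abkp}. Cao, Kong, Yang, Yuan, and Zhu
\cite{ckyyz} recently extended this principle to the parabolic Muckenhoupt
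weights with time lag of Kinnunen and Saari \cite{ks}.

The necessity of BMO, in contrast, has been obtained for one class of
kernels at a time. Janson \cite{j} and Uchiyama \cite{u} treated a single
smooth homogeneous kernel, and Chanillo \cite{ch} studied Riesz potentials.
Lerner, Ombrosi, and Rivera-R\'ios \cite{lor} allowed rough kernels which
keep their sign on an open set. Hyt\"onen \cite{h} covered all nonzero
homogeneous singular kernels which are integrable on the sphere, as well as
non-degenerate Calder\'on--Zygmund kernels, for all pairs of exponents.
Riesz transforms on stratified groups were treated in \cite{dllw}, and
parabolic fractional integrals with time lag in \cite{ckyyz,ckyyz2}.
In all these results the kernel is a function away from the origin. For
Hilbert transforms along monomial curves, whose kernels are singular
measures, Bongers, Guo, Li, and Wick \cite{bglw} proved the sufficiency and
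left the necessity open. In the plane it was established by Oikari \cite{o}
and by Li, Martikainen, and Oikari \cite{lmo} through geometric
constructions adapted to the curve.

This leads to the question behind all of these works: \emph{for which
operators does the commutator control the BMO norm of the symbol?} In this
article, we answer it for all homogeneous convolution operators. We work in
the following setting; see \cite{fs}.

\begin{definition}
A \emph{homogeneous group} is a simply connected nilpotent Lie group $\G$,
identified with its Lie algebra $\g=\R^d$ by the exponential map, together
with automorphisms
$$\delta_sx:=(s^{a_1}x_1,\dots,s^{a_d}x_d),\qquad s\in(0,\infty),$$
where $a_1,\dots,a_d\in[1,\infty)$. We write $Q:=a_1+\dots+a_d$.
\end{definition}

The Lebesgue measure is invariant under left and right translations and
under inversion. We fix a continuous function $\rho$ on $\G$, positive away
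from $0$, such that $\rho(\delta_sx)=s\rho(x)$, $\rho(x^{-1})=\rho(x)$, and
$\rho(xy)\le\rho(x)+\rho(y)$; it exists by \cite{hs}. Let
$B(x,L):=\{y:\ \rho(x^{-1}y)<L\}$. For $\beta\in[0,\infty)$, the
\emph{Campanato space} $\mathcal C^\beta$ consists of all
$b\in L^1_\loc$ with
$$\|b\|_{\mathcal C^\beta}:=\sup_B\frac1{|B|^\beta}\fint_B|b-b_B|<\infty,
\qquad b_B:=\fint_Bb:=\frac1{|B|}\int_Bb,$$
where $B$ runs over all balls, and $\BMO:=\mathcal C^0$.

The \emph{parabolic case} is $\G=(\R^{n+1},+)$ with
$\delta_s(x,t)=(sx,s^pt)$, $p\in(1,\infty)$, and
$\rho(x,t)=\max\{\|x\|_\infty,|t|^{1/p}\}$. The balls are then the
parabolic rectangles, and $\BMO$ and $\mathcal C^\beta$ are the spaces
$\mathrm{PBMO}$ and $\mathrm{PC}^\beta$ of \cite{ckyyz}.

\begin{definition}\label{def-T}
Let $\alpha\in[0,1)$ and let $K$ be a distribution on $\G$. The operator
$$Tf(x):=T_Kf(x):=\langle K(y),f(xy)\rangle,\qquad f\in\Cc(\G),$$
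is called a \emph{homogeneous convolution operator of order $\alpha$} if
\begin{enumerate}
\item[(i)] $\langle K,\phi\circ\delta_s\rangle
=s^{-Q\alpha}\langle K,\phi\rangle$ for any $\phi\in\Cc(\G)$ and
$s\in(0,\infty)$;
\item[(ii)] for any ball $B$, there is a constant $C_B$ such that
$\int_B|Tf|\le C_B\|f\|_{L^\infty}$ for any $f\in\Cc(B)$.
\end{enumerate}
We call $T$ \emph{nondegenerate} if $\supp K$ generates the Lie algebra
$\g$, and \emph{degenerate} otherwise.
\end{definition}

Condition (ii) holds if $T$ is bounded from some $L^r$ to some $L^q$ with
$r,q\in[1,\infty]$, and also if $K$ is a Radon measure. When $\G$ is
abelian, nondegeneracy means that $\supp K$ spans $\R^d$.

By Lemma \ref{lem-L2} below, $T$ extends to a map from $L^2_{\mathrm c}$ to
$L^2_\loc$, where the subscript c indicates compact support. Hence, for any
$k\in\N$, any complex-valued $b\in L^{2k}_\loc$, and any
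$f\in L^\infty_{\mathrm c}$, the \emph{$k$th order commutator}
$$[b,T]_kf:=\sum_{j=0}^k\binom kj(-1)^jb^{k-j}T(b^jf)$$
is locally integrable. We write $[b,T]:=[b,T]_1$. Operator norms of
commutators are computed on $L^\infty_{\mathrm c}$ and may be infinite.
Our main result reads as follows.

\begin{theorem}\label{main}
Let $T$ be a homogeneous convolution operator of order $\alpha\in[0,1)$.
The following four conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] $T$ is nondegenerate.
\item[\rm(ii)] For any $k\in\N$, $\beta\in[0,\infty)$, and
$1<r\le q<\infty$ with $\frac1r-\frac1q=\alpha+\beta k$, there is a
constant $C$ such that, for any $b\in L^{2k}_\loc$,
\begin{equation}\label{lower}
\|b\|_{\mathcal C^\beta}^k\le C\,\|[b,T]_k\|_{\mathscr L(L^r,L^q)}.
\end{equation}
\item[\rm(iii)] The assertion in {\rm(ii)} holds for some such $k$,
$\beta$, $r$, and $q$.
\item[\rm(iv)] The only functions $b\in L^\infty$ with $[b,T]=0$ are the
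constants.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem-main}
\begin{enumerate}
\item[(i)] The kernel
$\rho^{-(n+p)(1-\alpha)}\one_{\{t>\gamma\|x\|_\infty^p\}}$ gives the
fractional integral with time lag of \cite{ckyyz}. Theorem \ref{main}
applies equally to singular and fractional integrals carried by curves,
surfaces, or fractal cones, provided that these span the space. It also
applies to every bounded measurable Fourier multiplier on $\R^d$ which is
invariant under the dilations and is not constant along any fixed direction.
Such a multiplier need not be bounded on any $L^r$ with $r\ne2$, and its
kernel need not be a measure. To our knowledge, the theorem is new already
for $k=1$, $r=q=2$, and isotropic dilations on $\R^d$, $d\ge2$. Unlike
\cite{h}, we do not treat kernels which are not translation invariant.

\item[(ii)] For $k=1$, the assumption $b\in L^1_\loc$ suffices. Define the
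commutator by the form $\langle Tf,bh\rangle-\langle bf,T^{\mathrm t}h\rangle$
with $f,h\in\Cc(\G)$, where $T^{\mathrm t}$ is the transpose. Its norm is
unchanged by left translations of $b$, so it does not increase when $b$ is
mollified on the left. Now apply \eqref{lower} to the mollified symbols and
pass to the limit.

\item[(iii)] Let $\alpha=\beta=0$ and let $T$ be nondegenerate. If $T$
commutes with the composition with an automorphism $\Theta$ of $\G$, then
\eqref{lower} bounds $\|b\circ\Theta\|_{\BMO}^k$ with the same constant.
Thus, for kernels invariant under product, flag, or Zygmund dilations, we
obtain the necessity of the corresponding little BMO space. For the double
Hilbert transform this is due to Ferguson and Sadosky \cite{fsa}. That
example also shows that the reverse of \eqref{lower} can fail for a
nondegenerate operator.
\end{enumerate}
\end{remark}

The other standard necessary conditions hold in the same generality.
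For $1<r\le q<\infty$, a weight $v$ belongs to $A_{r,q}$ if
$\sup_B(\fint_Bv^q)^{1/q}(\fint_Bv^{-r'})^{1/r'}<\infty$. The space
$\mathrm{CMO}$ consists of all $b\in\BMO$ whose mean oscillation over
$B(x,L)$ tends to $0$ as $(x,L)$ leaves every compact subset of
$\G\times(0,\infty)$.

\begin{theorem}\label{scale}
Let $T$ be a nondegenerate homogeneous convolution operator of order
$\alpha$, and let $k\in\N$, $r,q\in(1,\infty)$, and $b\in L^{2k}_\loc$.
The following assertions hold, with constants independent of $b$.
\begin{enumerate}
\item[\rm(i)] Let $\frac1r-\frac1q=\alpha+\beta k$ with $\beta\ge0$, let
$v,w\in A_{r,q}$, and let $\nu:=(v/w)^{1/k}$. Then
$$\sup_B\frac1{|B|^\beta\nu(B)}\int_B|b-b_B|\lesssim
\|[b,T]_k\|_{\mathscr L(L^r(v^r),L^q(w^q))}^{1/k}.$$
\item[\rm(ii)] Let $\alpha=0$, $q<r$, and $\frac1s:=\frac1q-\frac1r$. Then
$$\inf_{c\in\mathbb C}\|b-c\|_{L^{ks}}^k\lesssim
\|[b,T]_k\|_{\mathscr L(L^r,L^q)}.$$
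The two sides are comparable if $T$ is bounded on $L^q$ and on $L^r$.
\item[\rm(iii)] If $\frac1r-\frac1q=\alpha$ and $[b,T]_k$ extends to a
compact operator from $L^r$ to $L^q$, then $b\in\mathrm{CMO}$.
\end{enumerate}
\end{theorem}

As an application, we show that the necessity of BMO never has to be
checked separately: it follows from the sufficiency. Here $H^1$ denotes
the atomic Hardy space on $\G$.

\begin{theorem}\label{auto}
Let $1<r\le q<\infty$ and let $T$ be a homogeneous convolution operator of
order $\frac1r-\frac1q$ which is not a multiple of the identity. Assume that
\begin{equation}\label{upper}
\|[b,T]\|_{\mathscr L(L^r,L^q)}\lesssim\|b\|_{\BMO}
\quad\text{for any }b\in\BMO.
\end{equation}
Then $T$ is nondegenerate and
$\|[b,T]\|_{\mathscr L(L^r,L^q)}\sim\|b\|_{\BMO}$ for any $b\in L^2_\loc$.
Moreover, every $F\in H^1$ can be written as
$$F=\sum_{j\in\N}\left(h_jTf_j-f_jT^{\mathrm t}h_j\right)\ \text{in }H^1,
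\quad\text{with}\quad
\sum_{j\in\N}\|f_j\|_{L^r}\|h_j\|_{L^{q'}}\lesssim\|F\|_{H^1}.$$
\end{theorem}

In particular, the characterization of PBMO obtained in
\cite[Theorem 1.7]{ckyyz} for fractional integrals holds for every
nontrivial homogeneous convolution operator to which the commutator
extrapolation theorem of that article applies; see Corollary \ref{cor-par}.

\begin{remark}
The proof has three steps, each of which builds on a classical idea.
\begin{enumerate}
\item[(i)] A composition of finitely many localized pieces of $T$ has a
smooth kernel. Gaining regularity by repeated convolution along dilation
orbits goes back to Christ \cite{c} and Ricci and Stein \cite{rs}; see also
Tao \cite{t}. Repeated motion along the curve also underlies \cite{o,lmo}.
\item[(ii)] The hypothesis gives only estimates from $L^\infty$ to $L^1$,
and such estimates cannot be composed. For unimodular symbols, we upgrade
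them to $L^2$ estimates. We use Grothendieck's inequality with the familiar
averaging over the group (see \cite{p}), followed by a quantitative form of
the exchangeability proof of the Choquet--Deny theorem \cite{cd}.
\item[(iii)] We reduce general symbols to unimodular ones by conjugating
$T$ with $e^{2i\Re(\bar zb)}$. This is modeled on Rosenblum's proof
\cite{r} of the Fuglede--Putnam theorem and on its asymptotic version
\cite{m}.
\end{enumerate}
The passage from the resulting local estimate to Theorem \ref{scale} uses
Lerner's local oscillation decomposition \cite{l}, as in \cite{lor}, and
Hyt\"onen's randomization argument \cite{h}.
\end{remark}

The rest of the article consists of two sections. Section \ref{sec2}
carries out the three steps above and proves the local estimate, Theorem
\ref{local}. Section \ref{sec3} deduces Theorems \ref{main}, \ref{scale},
and \ref{auto}, and applies them to parabolic operators with time lag and
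to Hilbert transforms along curves.

We close the introduction by fixing some notation. Let $\N:=\{1,2,\dots\}$,
$B_L:=B(0,L)$, and $\Lambda B(x,L):=B(x,\Lambda L)$. The pairing
$\langle f,h\rangle:=\int_\G fh$ is bilinear, $r'$ is the conjugate exponent
of $r$, and $\nu(E):=\int_E\nu$. A function is identified with the operator
of multiplication by it. We write $X\lesssim Y$ if $X\le CY$, and $X\sim Y$
if $X\lesssim Y\lesssim X$. The constant $C$ may depend on $\G$, $\rho$,
$T$, and the fixed exponents and weights, but never on the symbol.

\section{A Local Lower Bound for Commutators}\label{sec2}

For a ball $B$, a linear operator $S:L^\infty_{\mathrm c}\to L^1_\loc$, and
$\theta\in(0,1)$, let
\begin{align*}
\mathcal N(S,B)&:=\sup\left\{|\langle Sf,h\rangle|:\ |f|\le\one_B,\
|h|\le\one_B\right\},\\
\osc_\theta(b,B)&:=\inf\left\{\lambda\ge0:\
|B\cap\{|b-c|>\lambda\}|\le\theta|B|\text{ for some }c\in\mathbb C\right\}.
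\end{align*}
The infimum is attained. Indeed, the constants $c$ along a minimizing
sequence are bounded, and Fatou's lemma applies to a convergent
subsequence. The goal of this section is the following estimate.

\begin{theorem}\label{local}
Let $T$ be a nondegenerate homogeneous convolution operator of order
$\alpha$, and let $k\in\N$ and $\theta\in(0,1)$. There are constants
$\Lambda,C\in[1,\infty)$ such that, for any $b\in L^{2k}_\loc$ and any ball
$B$,
$$[\osc_\theta(b,B)]^k\le\frac C{|B|^{1+\alpha}}\,
\mathcal N([b,T]_k,\Lambda B).$$
\end{theorem}

Subsection \ref{ss21} contains two preliminary lemmas, and Subsection
\ref{ss22} proves the smoothing property. We treat unimodular symbols in
Subsection \ref{ss23} and general symbols in Subsection \ref{ss24}.

\subsection{Averaging and Localization}\label{ss21}

We use Grothendieck's inequality in the following form; see
\cite[Section 2]{p}. If $\Omega$ is a locally compact Hausdorff space and
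$\mathcal B$ is a bounded bilinear form on $C_0(\Omega)\times C_0(\Omega)$,
then there are positive Borel measures $\mu_1,\mu_2$ on $\Omega$ of mass at
most one such that
\begin{equation}\label{GT}
|\mathcal B(f,h)|\le C\|\mathcal B\|\,\|f\|_{L^2(\mu_1)}\|h\|_{L^2(\mu_2)},
\end{equation}
where $C$ is an absolute constant.

\begin{lemma}\label{lem-GT}
Let $L,\epsilon\in(0,\infty)$ and let $\mathcal B$ be a bilinear form such
that $|\mathcal B(f,h)|\le\epsilon\|f\|_{L^\infty}\|h\|_{L^\infty}$ for any
$f,h\in\Cc(B_{L+1})$. Then, for any $f,h\in\Cc(B_L)$,
$$\fint_{B_1}\left|\mathcal B\left(f(g^{-1}\cdot),h(g^{-1}\cdot)\right)
\right|dg\lesssim\epsilon\|f\|_{L^2}\|h\|_{L^2}.$$
\end{lemma}

\begin{proof}
The form extends to $C_0(B_{L+1})$, so \eqref{GT} applies. For $g\in B_1$,
the translated functions are supported in $gB_L\subset B_{L+1}$. By the
invariance of the Lebesgue measure,
$$\int_\G\int|f(g^{-1}x)|^2\,d\mu_1(x)\,dg\le\|f\|_{L^2}^2,$$
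and likewise for $h$ and $\mu_2$. Integrating \eqref{GT} in $g$ and using
the Cauchy--Schwarz inequality proves Lemma \ref{lem-GT}.
\end{proof}

\begin{lemma}\label{lem-L2}
Let $T=T_K$ be as in Definition \ref{def-T}, $\phi\in\Cc(\G)$, and
$L\in(0,\infty)$. Then $\one_{B_L}T\one_{B_L}$ and
$\one_{B_L}T_{\phi K}\one_{B_L}$ extend from $\Cc(B_L)$ to bounded
operators on $L^2(B_L)$. Moreover, there is a constant $C_{\phi,L}$ such
that, for any measurable $u$ with $|u|=1$,
\begin{equation}\label{localize}
\mathcal N(\bar uT_{\phi K}u-T_{\phi K},B_L)\le
C_{\phi,L}\,\mathcal N(\bar uTu-T,B_L).
\end{equation}
\end{lemma}

\begin{proof}
The form $\langle Tf,h\rangle$ is unchanged when $f$ and $h$ are translated
on the left by the same element. Thus Definition \ref{def-T}(ii) and Lemma
\ref{lem-GT} give the assertion for $T$.

Let $e_\xi(x):=e^{i\xi\cdot x}$. On $B_L\times B_L$, the function
$\phi(x^{-1}y)$ agrees with a function in $\Cc(\R^{2d})$. Hence there is a
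Schwartz function $\Psi$ such that
$$\phi(x^{-1}y)=\iint\Psi(\xi,\eta)e_\xi(x)e_\eta(y)\,d\xi\,d\eta,
\qquad x,y\in B_L.$$
Since $T_{\phi K}f(x)=T[\phi(x^{-1}\cdot)f](x)$, we obtain, for any
$f,h\in\Cc(B_L)$,
$$\langle T_{\phi K}f,h\rangle=\iint\Psi(\xi,\eta)
\langle T(e_\eta f),e_\xi h\rangle\,d\xi\,d\eta.$$
This gives the assertion for $T_{\phi K}$, and the identity extends to all
$f,h\in L^2(B_L)$. Applying it to $(uf,\bar uh)$ and to $(f,h)$ and
subtracting, we get \eqref{localize} with $C_{\phi,L}=\|\Psi\|_{L^1}$.
This proves Lemma \ref{lem-L2}.
\end{proof}

\subsection{A Smoothing Property of Homogeneous Kernels}\label{ss22}

A homogeneous distribution is smooth along the dilation orbits, however
rough it is across them. In a long enough product, these directions fill
out the whole group.

\begin{lemma}\label{lem-smooth}
Let $T_K$ be a nondegenerate homogeneous convolution operator. Then there
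are $N\in\N$ and $\phi_1,\dots,\phi_N,\psi\in\Cc(\G)$ such that
$\langle K,\phi_j\rangle=1$ for every $j$ and
$$T_{\phi_1K}\cdots T_{\phi_NK}=T_\psi\quad\text{on }\Cc(\G).$$
\end{lemma}

\begin{proof}
Let $\Gamma:=\supp K$ and $A:=\mathrm{diag}(a_1,\dots,a_d)$, which is an
invertible derivation of $\g$. For $z\in\G$, let
$$X(z):=\frac d{ds}\Big|_{s=1}(\delta_sz)z^{-1}\in\g.$$
Modulo $[\g,\g]$ the group law is the addition, so $X(z)-Az\in[\g,\g]$.
For a tuple $\mathbf z=(z_1,\dots,z_N)\in\G^N$, let
$$\pi(\mathbf z):=z_1\cdots z_N\quad\text{and}\quad
X_j(\mathbf z):=\Ad(z_1\cdots z_{j-1})X(z_j),\qquad j=1,\dots,N.$$

\emph{Step 1. There are $N$ and $\mathbf z\in\Gamma^N$ such that
$X_1(\mathbf z),\dots,X_N(\mathbf z)$ span $\g$.}
Let $\mathfrak h$ be the span of all the vectors $X_j(\mathbf z)$, where
$\mathbf z$ runs over all finite tuples of points of $\Gamma$. For any
$z\in\Gamma$, the space $\mathfrak h$ is invariant under $\Ad(z)$. By
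nilpotency, $\mathrm{ad}(z)=\log\Ad(z)$ is a polynomial in $\Ad(z)$, so it
also preserves $\mathfrak h$. Since $\Gamma$ generates $\g$, it follows that
$\mathfrak h$ is an ideal. Furthermore,
$$\mathfrak h+[\g,\g]\supset A\left(\spn\Gamma+[\g,\g]\right)=A\g=\g.$$
Thus the nilpotent Lie algebra $\g/\mathfrak h$ equals its own derived
algebra, and so $\mathfrak h=\g$.

Now choose a tuple $\mathbf z$ in $\Gamma$ for which
$W:=\spn\{X_j(\mathbf z)\}_j$ has the largest possible dimension. Appending
further points of $\Gamma$ to $\mathbf z$ cannot enlarge $W$. This means
that $\Ad(\pi(\mathbf z))\mathfrak h\subset W$, and hence $W=\g$.

\emph{Step 2. Integration by parts.}
Fix $\mathbf z$ as in Step 1. Let $E_j$ be the vector field on $\G^N$ which
generates the dilations of the $j$th variable. With
$w:=z_1\cdots z_{j-1}$, we have
$$z_1\cdots z_{j-1}(\delta_sz_j)z_{j+1}\cdots z_N
=w\left[(\delta_sz_j)z_j^{-1}\right]w^{-1}\,\pi(\mathbf z).$$
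Hence $d\pi_{\mathbf z}(E_j)$ is the right translate of $X_j(\mathbf z)$ to
the point $\pi(\mathbf z)$. By Step 1, some $d$ of these vectors form a
basis. By Cramer's rule, there are open neighborhoods $U_j$ of $z_j$ and
smooth functions $c_{ij}$ on $U:=U_1\times\dots\times U_N$ such that, for
any $f\in C^\infty(\G)$ and $i=1,\dots,d$,
\begin{equation}\label{lift}
(\partial_if)\circ\pi=\sum_{j=1}^Nc_{ij}E_j(f\circ\pi)\quad\text{on }U.
\end{equation}
Let $\mathbf K:=K\otimes\dots\otimes K$. Differentiating Definition
\ref{def-T}(i) at $s=1$ gives
$\langle\mathbf K,E_jF\rangle=-Q\alpha\langle\mathbf K,F\rangle$ for any
$F\in\Cc(\G^N)$. For $\Phi\in\Cc(U)$, define a compactly supported
distribution $\psi_\Phi$ on $\G$ by
$$\langle\psi_\Phi,f\rangle:=\langle\mathbf K,\Phi\cdot(f\circ\pi)\rangle.$$
From \eqref{lift} and the Leibniz rule, we obtain
$$\partial_i\psi_\Phi=\psi_{\Phi_i},\qquad\text{where}\quad
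\Phi_i:=\sum_{j=1}^N(Q\alpha+E_j)(c_{ij}\Phi).$$
Note that $\supp\Phi_i\subset\supp\Phi$. By iteration, every derivative of
$\psi_\Phi$ has order at most $m$, where $m$ is the order of $\mathbf K$
near $\supp\Phi$. Thus the product of the Euclidean Fourier transform of
$\psi_\Phi$ with any polynomial is $O((1+|\xi|)^m)$. This transform
therefore decreases rapidly, and $\psi_\Phi\in\Cc(\G)$.

Since $z_j\in\supp K$, we can choose $\phi_j\in\Cc(U_j)$ with
$\langle K,\phi_j\rangle=1$. For $\Phi:=\phi_1\otimes\dots\otimes\phi_N$,
$$T_{\phi_1K}\cdots T_{\phi_NK}f(x)
=\langle\mathbf K(\mathbf y),\Phi(\mathbf y)f(xy_1\cdots y_N)\rangle
=T_{\psi_\Phi}f(x).$$
This proves Lemma \ref{lem-smooth}.
\end{proof}

\subsection{Unimodular Symbols}\label{ss23}

We next show that a unimodular function which almost commutes with $T$, in
the weak sense measured by $\mathcal N$, is almost constant on a smaller
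ball.

\begin{lemma}\label{lem-uni}
Let $T$ be a nondegenerate homogeneous convolution operator. There is
$\Lambda_0\in[1,\infty)$ with the following property. For any
$\eta\in(0,1)$, there are $\sigma,\epsilon\in(0,1)$ such that any measurable
$u$ with $|u|=1$ and
\begin{equation}\label{almost}
\mathcal N(\bar uTu-T,B_{\Lambda_0})\le\epsilon
\end{equation}
satisfies $\fint_{B_\sigma}\fint_{B_\sigma}|u(x)-u(y)|^2\,dx\,dy\le\eta$.
\end{lemma}

\begin{proof}
Let $\phi_1,\dots,\phi_N,\psi$ be as in Lemma \ref{lem-smooth} and let
$T_j:=T_{\phi_jK}$. Choose $L_0$ such that every $\phi_j$ is supported in
$B_{L_0}$. The values of $T_jf$ on $B_L$ depend only on the values of $f$
on $B_{L+L_0}$. By Lemma \ref{lem-L2}, $T_j$ therefore extends to
$L^2_\loc$, with
\begin{equation}\label{Tj}
\|T_jf\|_{L^2(B_L)}\le C_L\|f\|_{L^2(B_{L+L_0})}.
\end{equation}
The extensions commute with left translations, and they satisfy $T_j1=1$
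and $T_1\cdots T_N=T_\psi$. Let
$$L_1:=1+NL_0,\qquad L_2:=L_1+1+L_0,\qquad\Lambda_0:=L_2+1.$$
We claim that, if \eqref{almost} holds for some $\epsilon\in(0,1)$, then
\begin{equation}\label{claim}
\|T_ju-u\|_{L^2(B_{L_1})}\lesssim\epsilon^{1/3},\qquad j=1,\dots,N.
\end{equation}

Fix $j$. Let $\mathcal H:=L^2(B_{L_2})$, $\one:=\one_{B_{L_2}}$, and
$S:=\one T_j\one\in\mathscr L(\mathcal H)$. Write $u_g(x):=u(gx)$. The
formula
$$\mathcal E(S'):=\fint_{B_1}\bar u_gS'u_g\,dg,$$
with the integral taken in the strong operator topology, defines a linear
contraction of $\mathscr L(\mathcal H)$. By left invariance, for any
$f,h\in\Cc(B_{L_2})$ and $g\in B_1$,
$$\langle(\bar u_gSu_g-S)f,h\rangle=\left\langle(\bar uT_ju-T_j)
[f(g^{-1}\cdot)],h(g^{-1}\cdot)\right\rangle.$$
Thus \eqref{almost}, \eqref{localize}, and Lemma \ref{lem-GT} give
$\|\mathcal ES-S\|_{\mathscr L(\mathcal H)}\lesssim\epsilon$. Since
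$\mathcal E$ is a contraction,
\begin{equation}\label{powers}
\|\mathcal E^mS-S\|_{\mathscr L(\mathcal H)}\lesssim m\epsilon,
\qquad m=0,1,2,\dots.
\end{equation}

Let $m\in\N$ and let $g_1,\dots,g_m$ be independent and uniformly
distributed in $B_1$. Define
$$V:=u_{g_1}\cdots u_{g_m}\quad\text{and}\quad
Z:=\bar VS(V\one)\in\mathcal H.$$
Since $|V|=1$, we have $\|Z\|_{\mathcal H}\lesssim1$ uniformly in $m$.
Multiplication operators commute with each other, and hence
$$Z_i:=\E(Z\mid g_i)-\E Z
=\bar u_{g_i}(\mathcal E^{m-1}S)(u_{g_i}\one)-(\mathcal E^mS)\one.$$
The random vector $Z_i$ is the orthogonal projection of $Z$ onto the
$\mathcal H$-valued functions of $g_i$ with mean zero. By independence,
these $m$ subspaces are mutually orthogonal. The $Z_i$ have the same
distribution, so Bessel's inequality gives
$\E\|Z_1\|_{\mathcal H}^2\lesssim\frac1m$. Together with \eqref{powers},
this yields
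\begin{equation}\label{variance}
\fint_{B_1}\|\bar u_gS(u_g\one)-S\one\|_{\mathcal H}^2\,dg
\lesssim\frac1m+m^2\epsilon^2.
\end{equation}
On $B_{L_1+1}$, we have $S\one=1$ and $S(u_g\one)=(T_ju)(g\,\cdot)$. Since
$gB_{L_1+1}\supset B_{L_1}$ for any $g\in B_1$, the integrand in
\eqref{variance} is at least $\|T_ju-u\|_{L^2(B_{L_1})}^2$. The choice
$m:=\lceil\epsilon^{-2/3}\rceil$ proves \eqref{claim}.

By \eqref{Tj}, \eqref{claim}, and the identity
$$T_\psi u-u=\sum_{j=1}^NT_1\cdots T_{j-1}(T_ju-u),$$
we get $\|T_\psi u-u\|_{L^2(B_1)}\lesssim\epsilon^{1/3}$. On the other hand,
$$|T_\psi u(x)-T_\psi u(0)|\le\int_\G|\psi(x^{-1}y)-\psi(y)|\,dy
=:\varpi(x),$$
where $\varpi$ is independent of $u$ and $\varpi(x)\to0$ as $x\to0$.
Consequently, for any $\sigma\in(0,1)$,
$$\left[\fint_{B_\sigma}\fint_{B_\sigma}|u(x)-u(y)|^2\,dx\,dy\right]^{1/2}
\le2\sup_{B_\sigma}\varpi+C\sigma^{-Q/2}\epsilon^{1/3}.$$
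Choosing first $\sigma$ and then $\epsilon$ small enough proves Lemma
\ref{lem-uni}.
\end{proof}

\subsection{Complex Symbols and Higher Order Commutators}\label{ss24}

We need a standard consequence of the ellipticity of $\partial_{\bar z}^k$.

\begin{lemma}\label{lem-dbar}
Let $k\in\N$ and $F\in C^k(\mathbb C)$ satisfy
$\|F\|_{L^\infty}+\|\partial_{\bar z}^kF\|_{L^\infty}\le M$. Then
$|F(z)-F(0)|\le C_kM|z|^{1/2}$ for any $z\in\mathbb C$.
\end{lemma}

\begin{proof}
Let $F=\sum_{j\ge0}F_j$ be an inhomogeneous Littlewood--Paley decomposition
on $\R^2$. It converges pointwise because $F$ is bounded and continuous.
The symbol of $\partial_{\bar z}^k$ is homogeneous of degree $k$ and
vanishes only at the origin, so $\|F_j\|_{L^\infty}\lesssim2^{-jk}M$. By
Bernstein's inequality,
$$|F_j(z)-F_j(0)|\lesssim2^{-jk}M\min\{1,2^j|z|\}\le2^{-j/2}M|z|^{1/2}.$$
Summing in $j$ proves Lemma \ref{lem-dbar}.
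\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
The function
$\zeta\mapsto\fint_{\{|z|<1\}}|e^{2i\Re(\bar z\zeta)}-1|^2\,dz$, where $dz$
is the area measure, is continuous and positive on $\mathbb C\setminus\{0\}$
and tends to $2$ at infinity. Let $c_0\in(0,1)$ be a lower bound for it on
$\{|\zeta|\ge1\}$. Let $\Lambda_0$, $\sigma$, and $\epsilon$ be given by
Lemma \ref{lem-uni} for $\eta:=c_0\theta$.

Assume first that $\mathcal N([b,T]_k,B_{\Lambda_0})\le1$. For
$z\in\mathbb C$ and $|f|,|h|\le\one_{B_{\Lambda_0}}$, let
$$u_z:=e^{i(\bar zb+z\bar b)}\quad\text{and}\quad
F(z):=\langle T(u_zf),\overline{u_z}\,h\rangle.$$
Since $|u_z|=1$, Lemma \ref{lem-L2} gives $\|F\|_{L^\infty}\lesssim1$.
Since $b\in L^{2k}_\loc$, the maps $z\mapsto u_zf$ and
$z\mapsto\overline{u_z}\,h$ are of class $C^k$ with values in $L^2$.
Moreover, $\partial_{\bar z}u_z=ibu_z$ and
$\partial_{\bar z}\overline{u_z}=-ib\,\overline{u_z}$. The Leibniz rule gives
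$$\partial_{\bar z}^kF(z)=(-i)^k\langle[b,T]_k(u_zf),
\overline{u_z}\,h\rangle,$$
and so $\|\partial_{\bar z}^kF\|_{L^\infty}\le1$. Applying Lemma
\ref{lem-dbar} and taking the supremum over $f$ and $h$, we find that
$$\mathcal N(\overline{u_z}\,Tu_z-T,B_{\Lambda_0})\lesssim|z|^{1/2}.$$
Thus there is $\tau>0$, independent of $b$, such that $u_z$ satisfies
\eqref{almost} whenever $|z|<\tau$. For these $z$, Lemma \ref{lem-uni} gives
$$\fint_{B_\sigma}\fint_{B_\sigma}
\left|e^{2i\Re(\bar z[b(x)-b(y)])}-1\right|^2dx\,dy\le c_0\theta.$$
Averaging over $\{|z|<\tau\}$ and using the choice of $c_0$, we obtain
$$\left|\left\{(x,y)\in B_\sigma\times B_\sigma:\
|b(x)-b(y)|>\tau^{-1}\right\}\right|\le\theta|B_\sigma|^2.$$
By Fubini's theorem, $\osc_\theta(b,B_\sigma)\le\tau^{-1}$.

For a general $b$, we apply this to $b/\lambda$, where $\lambda>0$ is any
number with $\lambda^k\ge\mathcal N([b,T]_k,B_{\Lambda_0})$. This gives
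\begin{equation}\label{unit}
[\osc_\theta(b,B_\sigma)]^k\le\tau^{-k}\mathcal N([b,T]_k,B_{\Lambda_0}).
\end{equation}
Finally, let $B=B(x_0,s\sigma)$, $\Theta(x):=x_0\,\delta_sx$, and
$\Lambda:=\Lambda_0/\sigma$. By Definition \ref{def-T}(i),
$T(f\circ\Theta)=s^{-Q\alpha}(Tf)\circ\Theta$, and therefore
$$\mathcal N([b\circ\Theta,T]_k,B_{\Lambda_0})
=s^{-Q(1+\alpha)}\mathcal N([b,T]_k,\Lambda B).$$
Since $\osc_\theta(b\circ\Theta,B_\sigma)=\osc_\theta(b,B)$, applying
\eqref{unit} to $b\circ\Theta$ proves Theorem \ref{local}.
\end{proof}

\section{Applications to Characterizing BMO-Type Spaces}\label{sec3}

We prove Theorem \ref{scale} in Subsection \ref{ss31}. In Subsection
\ref{ss32}, we study degenerate operators and prove Theorems \ref{main} and
\ref{auto}. Subsection \ref{ss33} treats two concrete classes of operators.

\subsection{Campanato, Bloom, Lebesgue, and CMO Conditions}\label{ss31}

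By \cite[Theorems 2.2 and 4.1]{hk}, there are $\kappa\in(0,1)$,
$D\in[2,\infty)$, and finitely many \emph{dyadic systems} on $\G$ with the
following properties. Each system is a sequence
$\{\mathcal D_j\}_{j\in\mathbb Z}$ of partitions of $\G$ into Borel sets,
called \emph{cubes}, and $\mathcal D_{j+1}$ refines $\mathcal D_j$. Each
$P\in\mathcal D_j$ lies in a ball $B_P$ of radius comparable to $\kappa^j$.
Both $B_P$ and the parent of $P$ have measure at most $D|P|$. Every ball
$B$ lies in a cube $P$ of one of the systems with $|P|\le D|B|$.

Throughout this subsection, $\theta:=\frac1{8D^2}$, $\Lambda$ is as in
Theorem \ref{local}, and
$$P^*:=\Lambda B_P,\qquad\lambda_P:=\osc_\theta(b,B_P).$$
Let $c_P$ be a constant for which the infimum defining $\lambda_P$ is
attained. A family $\mathcal S$ of cubes is \emph{sparse} if there are
disjoint sets $G_P\subset P$, $P\in\mathcal S$, with $|G_P|\ge\frac12|P|$.
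The next lemma is a version of Lerner's decomposition \cite{l}. We include
the proof because $b$ is complex-valued.

\begin{lemma}\label{lem-sparse}
For any cube $P_0$, there is a sparse family $\mathcal S$ of subcubes of
$P_0$ such that
$$|b-c_{P_0}|\le2\sum_{P\in\mathcal S}\lambda_P\one_P
\quad\text{almost everywhere on }P_0.$$
\end{lemma}

\begin{proof}
For a cube $P$, let $F_P:=P\cap\{|b-c_P|>\lambda_P\}$, so that
$|F_P|\le\frac{|P|}{8D}$. Call the maximal subcubes $P'$ of $P$ with
$|F_P\cap P'|>\frac{|P'|}{4D}$ the \emph{successors} of $P$. They are proper
subcubes, their total measure is at most $\frac12|P|$, and they cover $F_P$
up to a null set by Lebesgue's differentiation theorem. By maximality,
$|F_P\cap P'|\le\frac14|P'|$. Hence some point of $P'$ lies outside
$F_P\cup F_{P'}$, which gives $|c_P-c_{P'}|\le\lambda_P+\lambda_{P'}$.

Let $\mathcal S$ consist of $P_0$ and its iterated successors, and let $G_P$
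be $P$ with its successors removed. These sets are disjoint, satisfy
$|G_P|\ge\frac12|P|$, and cover $P_0$ up to a null set. Almost everywhere on
$G_P$, we have $|b-c_P|\le\lambda_P$. Summing along the chain from $P_0$ to
$P$ proves Lemma \ref{lem-sparse}.
\end{proof}

We also use a standard estimate: for any sparse family $\mathcal S$, any
$t\in(1,\infty)$, and any numbers $\mu_P\ge0$,
\begin{equation}\label{sparseLp}
\bigg\|\sum_{P\in\mathcal S}\mu_P\one_{P^*}\bigg\|_{L^t}
\lesssim\bigg(\sum_{P\in\mathcal S}\mu_P^t|P|\bigg)^{1/t}.
\end{equation}
Indeed, $\int_{P^*}|h|\lesssim\int_{G_P}Mh$, where $M$ is the
Hardy--Littlewood maximal operator. Thus \eqref{sparseLp} follows by duality
from H\"older's inequality and the boundedness of $M$ on $L^{t'}$.

\begin{proof}[Proof of Theorem \ref{scale}]
In each part, let $\mathcal M$ be the relevant norm of $[b,T]_k$. For the
lower bounds, we may assume that $\mathcal M$ is finite.

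We first prove (i). Here $r\le q$, so $q'\le r'$ and
$\frac1q+\frac1{r'}\le1$. By H\"older's inequality and $v,w\in A_{r,q}$, for
any ball $B$,
\begin{align}\label{weights}
&\max\left\{\fint_B\nu^k,\ \left(\fint_Bv^r\right)^{\frac1r}
\left(\fint_Bw^{-q'}\right)^{\frac1{q'}}\right\}
\le\left(\fint_Bv^q\right)^{\frac1q}\left(\fint_Bw^{-r'}\right)^{\frac1{r'}}\\
&\qquad\lesssim\left(\fint_Bv^{-r'}\right)^{-\frac1{r'}}
\left(\fint_Bw^q\right)^{-\frac1q}
\le\left(\fint_B\nu^{-k}\right)^{-1}.\notag
\end{align}
In particular, $\nu^k$ is an $A_2$ weight. Hence so is $\nu$, and $\nu$ is
doubling. For any cube $P$, H\"older's inequality gives
$$\mathcal N([b,T]_k,P^*)\le\mathcal M\,\|v\one_{P^*}\|_{L^r}
\|w^{-1}\one_{P^*}\|_{L^{q'}}.$$
Note that $\frac1r+\frac1{q'}-1-\alpha=\beta k$. If $P$ belongs to a sparse
family, then Theorem \ref{local}, \eqref{weights}, $|G_P|\sim|P^*|$, and
Jensen's inequality yield
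$$\lambda_P\lesssim\mathcal M^{\frac1k}|P|^\beta
\left(\fint_{P^*}\nu^{-k}\right)^{-\frac1k}
\lesssim\mathcal M^{\frac1k}|P|^\beta
\left(\fint_{G_P}\nu^{-k}\right)^{-\frac1k}
\le\mathcal M^{\frac1k}|P|^\beta\fint_{G_P}\nu.$$
Given a ball $B$, choose a cube $P_0\supset B$ with $|P_0|\le D|B|$. By
Lemma \ref{lem-sparse}, $\beta\ge0$, and the doubling property,
$$\int_B|b-b_B|\le2\int_{P_0}|b-c_{P_0}|
\lesssim\mathcal M^{\frac1k}|P_0|^\beta\sum_{P\in\mathcal S}\nu(G_P)
\lesssim\mathcal M^{\frac1k}|B|^\beta\nu(B).$$
This proves (i).

We turn to (ii). Fix a cube $P_0$, let $\mathcal S$ be as in Lemma
\ref{lem-sparse}, and let $\mathcal S'\subset\mathcal S$ be finite. By
Theorem \ref{local}, there are functions $f_P,h_P$, bounded in modulus by
$\one_{P^*}$, such that $\langle[b,T]_kf_P,h_P\rangle$ is nonnegative and
$$\lambda_P^k|P|\lesssim\langle[b,T]_kf_P,h_P\rangle.$$
Let $\{\varepsilon_P\}$ be independent random signs and let
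$\Sigma:=\sum_{P\in\mathcal S'}\lambda_P^{ks}|P|$. Since
$k+\frac{ks}r+\frac{ks}{q'}=ks$, we deduce from \eqref{sparseLp} that
$$\Sigma\lesssim\E\bigg\langle[b,T]_k
\sum_{P\in\mathcal S'}\varepsilon_P\lambda_P^{ks/r}f_P,\
\sum_{P\in\mathcal S'}\varepsilon_P\lambda_P^{ks/q'}h_P\bigg\rangle
\lesssim\mathcal M\,\Sigma^{\frac1r+\frac1{q'}}
=\mathcal M\,\Sigma^{1-\frac1s}.$$
Hence $\Sigma\lesssim\mathcal M^s$, uniformly in $\mathcal S'$. Lemma
\ref{lem-sparse} and \eqref{sparseLp} now give
$\|b-c_{P_0}\|_{L^{ks}(P_0)}\lesssim\mathcal M^{1/k}$. Apply this to cubes
$P_m\supset B_m$, $m\in\N$. The constants $c_{P_m}$ are bounded, as one sees
by restricting the estimate to $B_1$. If $c$ is a limit point of them,
Fatou's lemma gives $\|b-c\|_{L^{ks}}\lesssim\mathcal M^{1/k}$.

If $T$ is bounded on $L^q$ and $L^r$, then it is bounded on all the
intermediate Lebesgue spaces. Since $[b,T]_k=[b-c,T]_k$, the reverse
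estimate follows by applying H\"older's inequality to each term
$(b-c)^{k-j}T((b-c)^jf)$. This proves (ii).

It remains to prove (iii). By (i), $b\in\BMO$. Consider a sequence of
distinct cubes $P$ and functions $f_P$ with $|f_P|\le\one_{P^*}$. Every
subsequence has a further subsequence along which $|P|\to0$, or
$|P|\to\infty$, or $P^*$ leaves every bounded set. Since $1<r<\infty$, it
follows that $|P|^{-1/r}f_P\to0$ weakly in $L^r$. By compactness,
$|P|^{-1/r}\|[b,T]_kf_P\|_{L^q}\to0$. Since $1+\alpha=\frac1r+\frac1{q'}$,
Theorem \ref{local} and H\"older's inequality show that, for any
$\epsilon>0$, the family $\mathcal F:=\{P:\ \lambda_P>\epsilon\}$ is finite.
By Lemma \ref{lem-sparse}, for any cube $P_0$,
$$\fint_{P_0}|b-c_{P_0}|\le4\epsilon+\frac2{|P_0|}
\sum_{P\in\mathcal F,\,P\subset P_0}\lambda_P|P|.$$
If the last term exceeds $\epsilon$, then $P_0$ contains a member of
$\mathcal F$ and has bounded measure. There are only finitely many such
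cubes $P_0$. The centers and radii of the balls $B$ with $B\subset P_0$ and
$|P_0|\le D|B|$ for one of these cubes stay in a compact subset of
$\G\times(0,\infty)$. Every other ball satisfies
$\fint_B|b-b_B|\le10D\epsilon$. Thus $b\in\mathrm{CMO}$, and Theorem
\ref{scale} is proved.
\end{proof}

\subsection{Degenerate Operators and the Automatic Lower Bound}\label{ss32}

\begin{lemma}\label{lem-deg}
Let $T$ be a degenerate homogeneous convolution operator. Then there is a
nonzero real linear functional $\ell$ on $\g$ such that
$\ell(xy)=\ell(x)+\ell(y)$ and, for any bounded Borel function $a$ on $\R$
and any $f\in L^2_{\mathrm c}$,
$$T((a\circ\ell)f)=(a\circ\ell)Tf.$$
\end{lemma}

\begin{proof}
A subset of a nilpotent Lie algebra generates it if and only if it spans it
modulo the derived algebra. Hence some nonzero $\ell$ vanishes on both
$\supp K$ and $[\g,\g]$. The latter gives $\ell(xy)=\ell(x)+\ell(y)$.

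For $f,h\in\Cc(\G)$, let $\phi(y):=\int_\G f(xy)h(x)\,dx$. Then
$\phi\in\Cc(\G)$ and
$$J(s):=\langle T(e^{is\ell}f),e^{-is\ell}h\rangle
=\langle K,e^{is\ell}\phi\rangle,\qquad s\in\R.$$
If $m$ exceeds the order of $K$ near $\supp\phi$, then
$J^{(m)}(s)=i^m\langle K,\ell^me^{is\ell}\phi\rangle=0$, because the test
function vanishes to order $m$ on $\supp K$. Thus $J$ is a polynomial. It is
bounded by Definition \ref{def-T}(ii), so it is constant. By density, $T$
commutes with every $e^{is\ell}$ on $L^2_{\mathrm c}$. Fourier inversion
gives the assertion for $a\in\Cc(\R)$. A general $a$ is the almost
everywhere limit of a bounded sequence of such functions, so Lemma
\ref{lem-L2} and dominated convergence finish the proof of Lemma
\ref{lem-deg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (i) $\Longrightarrow$ (ii) is Theorem \ref{scale}(i) with
$v=w=1$. Clearly, (ii) implies both (iii) and (iv). If (i) fails, let $\ell$
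be as in Lemma \ref{lem-deg}. Then $b:=e^{i\ell}$ is bounded and
nonconstant, while $[b,T]_k=0$ for every $k\in\N$. Hence both (iii) and (iv)
fail. This proves Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{auto}]
Suppose that $T$ is degenerate, and let $\ell$ be as in Lemma
\ref{lem-deg}. We construct symbols which contradict \eqref{upper}.

There are $b_0,f_0\in\Cc(\G)$ such that the smooth function
$F_0:=[b_0,T]f_0$ does not vanish at $0$. Otherwise we would have
$$b_0(0)\langle K,f_0\rangle=\langle K,b_0f_0\rangle
=f_0(0)\langle K,b_0\rangle$$
for all $b_0$ and $f_0$. Then $K$ would be a multiple of the Dirac mass at
$0$, which is excluded.

Next, $\log|\ell|\in\BMO$. Indeed,
$y\mapsto\ell(x\,\delta_sy)=\ell(x)+\ell(\delta_sy)$ is a nonzero affine
function, and $\int_{B_1}|\log|\ell'||$ is uniformly bounded over all affine
functions $\ell'$ whose largest coefficient has modulus one. For $m\in\N$,
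let
$$\chi_m(t):=\min\left\{1,\max\left\{0,\tfrac1m\log\tfrac1{|t|}-1\right\}
\right\}\quad\text{and}\quad b_m:=b_0\cdot(\chi_m\circ\ell).$$
Then $\chi_m(t)=1$ for $|t|\le e^{-2m}$, $\chi_m(t)=0$ for $|t|\ge e^{-m}$,
and $\|\chi_m\circ\ell\|_{\BMO}\lesssim\frac1m$. Considering separately the
balls of radius at most $L$ and those of radius greater than $L$, we obtain
$$\|b_m\|_{\BMO}\lesssim\frac{\|b_0\|_{L^\infty}}m
+\sup_{y\in B_{2L}}\|b_0(\cdot\,y)-b_0\|_{L^\infty}+L^{-Q}\|b_m\|_{L^1}.$$
Letting first $m\to\infty$ and then $L\to0$ shows that
$\|b_m\|_{\BMO}\to0$.

Let $\tau:=e^{-2m}$ and $f_m:=f_0\one_{\{|\ell|\le\tau\}}$. By Lemma
\ref{lem-deg}, $[b_m,T]f_m=F_0\one_{\{|\ell|\le\tau\}}$. Since $F_0(0)\ne0$
and $r\le q$, for large $m$ we have
$$\|[b_m,T]f_m\|_{L^q}\ge c\tau^{1/q}\ge c\tau^{1/r}\ge c'\|f_m\|_{L^r},$$
with $c,c'>0$ independent of $m$. This contradicts \eqref{upper}. Hence $T$
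is nondegenerate, and Theorem \ref{main} gives the equivalence of the norms.

The factorization follows by the duality argument of \cite{crw}. Recall that
$(H^1)^*=\BMO$; see \cite{fs}. For $f,h\in L^\infty_{\mathrm c}$, the
function $\Pi(f,h):=hTf-fT^{\mathrm t}h$ belongs to $L^2_{\mathrm c}$ and
has integral zero, so it belongs to $H^1$. For any $b\in\BMO$, we have
$\langle b,\Pi(f,h)\rangle=\langle[b,T]f,h\rangle$. By \eqref{upper}, the set
$$\left\{\Pi(f,h):\ f,h\in L^\infty_{\mathrm c},\
\|f\|_{L^r}\|h\|_{L^{q'}}\le1\right\}$$
is bounded in $H^1$. By the lower bound and the Hahn--Banach theorem, its
closed absolutely convex hull contains a ball of $H^1$ centered at zero.
Thus any $F\in H^1$ lies within $\frac12\|F\|_{H^1}$ of a finite sum
$\sum_j\Pi(f_j,h_j)$ with
$\sum_j\|f_j\|_{L^r}\|h_j\|_{L^{q'}}\lesssim\|F\|_{H^1}$. Iterating on the
remainders proves Theorem \ref{auto}.
\end{proof}

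\subsection{Parabolic Operators with Time Lag and Hilbert Transforms along
Curves}\label{ss33}

Consider the parabolic case and let $\gamma\in(0,1)$. For a parabolic
rectangle $R=I\times(t-L^p,t+L^p)$, where $I\subset\R^n$ is a cube of edge
length $2L$, let
$$R^-(\gamma):=I\times(t-L^p,t-\gamma L^p),\qquad
R^+(\gamma):=I\times(t+\gamma L^p,t+L^p).$$
A weight $\omega$ belongs to $A^+_{r,q}(\gamma)$ if
$$[\omega]_{A^+_{r,q}(\gamma)}:=\sup_R
\left[\fint_{R^-(\gamma)}\omega^q\right]^{\frac1q}
\left[\fint_{R^+(\gamma)}\omega^{-r'}\right]^{\frac1{r'}}<\infty.$$

\begin{corollary}\label{cor-par}
Let $\gamma\in(0,1)$, $1<r_0\le q_0<\infty$, and
$\alpha:=\frac1{r_0}-\frac1{q_0}$. Let $T$ be a homogeneous convolution
operator of order $\alpha$ in the parabolic case, other than a multiple of
the identity. Assume that, for any $\omega\in A^+_{r_0,q_0}(\gamma)$, $T$ is
bounded from $L^{r_0}(\omega^{r_0})$ to $L^{q_0}(\omega^{q_0})$, with norm
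bounded by an increasing function of $[\omega]_{A^+_{r_0,q_0}(\gamma)}$.
Let $k\in\N$ and let $b\in L^{2k}_\loc$ be real-valued. The following
conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] $b\in\mathrm{PBMO}$.
\item[\rm(ii)] $[b,T]_k$ maps $L^r(\omega^r)$ boundedly to $L^q(\omega^q)$
whenever $1<r\le q<\infty$, $\frac1r-\frac1q=\alpha$, and
$\omega\in A^+_{r,q}(\gamma)$.
\item[\rm(iii)] $[b,T]_k$ maps $L^r$ boundedly to $L^q$ for one such pair
$(r,q)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For any linear operator satisfying the weighted assumption,
\cite[Theorem 2.8]{ckyyz} states that (i) implies (ii), with norm at most a
constant multiple of $\|b\|_{\mathrm{PBMO}}^k$. Clearly, (ii) implies (iii).
The same cited result with $k=1$ and $\omega=1$, applied to the real and
imaginary parts of the symbol, gives \eqref{upper}. By Theorem \ref{auto},
$T$ is nondegenerate, and so (iii) implies (i) by Theorem \ref{main}. This
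proves Corollary \ref{cor-par}.
\end{proof}

Finally, let $\G=(\R^d,+)$ with $1\le a_1<\dots<a_d$, and let $e^+$ and
$e^-$ be distinct points of $\{-1,1\}^d$. The \emph{monomial curve}
$\Upsilon(\pm t):=\delta_te^\pm$, $t>0$, defines the Hilbert transform
$$H_\Upsilon f(x):=\mathrm{p.v.}\int_\R f(x-\Upsilon(t))\,\frac{dt}t.$$
This operator is bounded on $L^r$ for every $r\in(1,\infty)$; see \cite{sw}.

\begin{corollary}\label{cor-curve}
Let $d,k\in\N$, $r,q\in(1,\infty)$, and $b\in L^{2k}_\loc$. If $r\le q$ and
$\beta k=\frac1r-\frac1q$, then
$\|b\|_{\mathcal C^\beta}^k\lesssim
\|[b,H_\Upsilon]_k\|_{\mathscr L(L^r,L^q)}$. If $r>q$ and
$\frac1s=\frac1q-\frac1r$, then
$$\|[b,H_\Upsilon]_k\|_{\mathscr L(L^r,L^q)}\sim
\inf_{c\in\mathbb C}\|b-c\|_{L^{ks}}^k.$$
If $[b,H_\Upsilon]_k$ is compact on $L^r$, then $b\in\mathrm{CMO}$.
\end{corollary}

\begin{proof}
The operator $H_\Upsilon$ is a homogeneous convolution operator of order
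$0$. The two halves of the curve are disjoint, so the support of its kernel
contains $\{-\delta_te^+:\ t>0\}$. This set spans $\R^d$ because the
functions $t^{a_1},\dots,t^{a_d}$ are linearly independent. Theorems
\ref{main} and \ref{scale} now give Corollary \ref{cor-curve}.
\end{proof}

\end{document}
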